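# The Polylogarithmic Exponent of Degree-Dependent First-Passage Percolation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study first-passage percolation on scale-free percolation and on infinite geometric inhomogeneous random graphs, with degree exponent $\tau\in(2,3)$ and long-range parameter $\alpha$, when an edge $uv$ costs $\xi_{uv}(W_uW_v)^\mu$. Komjáthy, Lapinskas, Lengler and Schaller found a phase above the explosion threshold $\mu_{\rm expl}$ in which the passage time from $0$ to $x$ is at most $(\log|x|)^{\Delta_0+o(1)}$. They conjectured that $\Delta_0$ is sharp. We prove that the conjecture holds if $\alpha\le\mu/\mu_{\rm expl}$ and fails otherwise. The failure is caused by hubs, each of which can serve two long edges of one path. We also show that, for all but countably many $\tau$, the true exponent exists and equals the least similarity dimension of a class of finite patterns of hubs, edges and gaps. It exceeds $1$ throughout the phase and, unlike $\Delta_0$, tends to $1$ as $\mu\downarrow\mu_{\rm expl}$.

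## 1. Introduction and Main Results

### 1.1. The model

Let $d\ge1$. The vertex set is either $\mathbb Z^d$ (scale-free percolation) or a unit-intensity Poisson process on $\mathbb R^d$ with the points $0$ and $x$ added (the infinite geometric inhomogeneous random graph). It carries three layers of randomness.

1. **Vertex weights.** The weights $W_v\ge1$ are i.i.d.
2. **Edges.** Given the weighted vertices, each pair $u,v$ is joined independently with probability $p(u-v,W_u,W_v)$.
3. **Edge costs.** An edge $uv$ costs $\xi_{uv}(W_uW_v)^\mu$. Here $\mu>0$, and the noises $\xi_{uv}\in[0,\infty)$ are i.i.d. and independent of the graph.

The passage time $T(u,v)$ is the infimum of the total cost over paths from $u$ to $v$. A vertex of weight $W$ has expected degree of order $W$, but each of its edges is slow. The model describes an infection whose transmission grows sublinearly with the number of contacts.

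### 1.2. Assumptions

We use the assumptions of [KLLS1].

- **(A1)** $\mathbb P(W>w)$ is regularly varying with index $-(\tau-1)$, where $\tau\in(2,3)$.
- **(A2)** $p(z,w,w')\asymp\min\{1,ww'/|z|^d\}^{\alpha}$, where $\alpha\in(1,\infty)$.
- **(A3)** $\mathbb P(\xi\le t)\asymp t^\beta$ on $[0,t_0]$, where $\beta,t_0>0$.

Under (A1)–(A2) there is almost surely a unique infinite component $\mathcal C_\infty$; see [KLLS1, KLLS2]. Put
$$\sigma:=\tau-1,\qquad \nu:=\mu\beta,\qquad \delta:=\min\{\alpha,\sigma+\nu\},\qquad \mu_{\rm expl}:=\frac{3-\tau}{2\beta}.$$
The last assumption defines the polylogarithmic phase.

- **(A4)** $\mu>\mu_{\rm expl}$ (equivalently $\sigma+2\nu>2$), and $\delta<2$.

### 1.3. The conjecture and summary of the main results

For $y\in(1,2)$ let $D(y):=\log2/\log(2/y)$. This function is increasing and exceeds $1$. Theorem 1.4 of [KLLS1] states that, under (A1)–(A4) and given $0,x\in\mathcal C_\infty$,
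$$T(0,x)\le(\log|x|)^{\Delta_0+o(1)},\qquad \Delta_0:=D(\delta),$$
with probability tending to one. In the paragraph following that theorem, the authors conjecture a matching lower bound. Set
$$\rho:=\min\Big\{\alpha,\frac{\mu}{\mu_{\rm expl}}\Big\}=\min\Big\{\alpha,\frac{2\nu}{2-\sigma}\Big\}\in(1,2),\qquad \kappa:=\frac{2\big(\nu+\delta(\sigma-1)\big)}{\sigma}.$$
The table summarizes our results on the exponent of $\log|x|$.

| Regime | Range | Result | Reference |
|---|---|---|---|
| Edge | $\alpha\le\mu/\mu_{\rm expl}$ | equals $\Delta_0$ | Thm. 2.1 |
| Hub | $\alpha>\mu/\mu_{\rm expl}$ | lies in $[D(\rho),D(\kappa)]$, and $D(\kappa)<\Delta_0$ | Thm. 2.2 |
| Both | all but countably many $\tau$ | exists and equals $\Delta_*$ | Thm. 2.4 |
| Near explosion | $\mu\downarrow\mu_{\rm expl}$ | tends to $1$ | Thm. 2.5 |

For example, take $\tau=2.5$, $\mu\beta=0.3$ and $\alpha\ge2$. Then $\Delta_0\approx6.58$, whereas $D(\kappa)\approx3.11$.

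### 1.4. Heuristics: bridges versus reusable hubs

Write $|x|^d=e^\Lambda$ and suppose $\alpha\ge\sigma+\nu$. Consider two boxes of volume $e^{r\Lambda}$, centered at $0$ and $x$.

Each box contains about $e^{(r-\sigma/2)\Lambda}$ vertices of weight $e^{\Lambda/2}$. Two such vertices are joined at bounded cost with probability about $e^{-\nu\Lambda}$. A cheap bridge between the boxes therefore appears once $2r>\sigma+\nu$. It leaves two smaller gaps, and iterating gives $\Delta_0$.

Now take instead one hub of weight about $e^{\Lambda/\sigma}$, the largest weight found at distance of order $|x|$. It is adjacent to a positive fraction of the vertices of weight $e^{(1-1/\sigma)\Lambda}$ in *both* boxes. One of these edges is cheap on each side once $r>\sigma-1+\nu$. This is smaller than $(\sigma+\nu)/2$, because the rarity of the hub is paid for once and its weight is used twice.

More elaborate arrangements of hubs can do better still. We therefore optimize over all of them.

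### 1.5. Related work

The model was introduced in [KLL], where the explosion threshold was found. The other phases were established in [KLLS1, KLLS2], with matching lower bounds in the polynomial and linear phases. An epidemiological extension appears in [BKLLS].

The function $D$ and the binary hierarchy of bridges come from Biskup's work on long-range percolation [B04]. Lower bounds by induction on the longest edge are due to Trapman [T] and Biskup [B11]. They were adapted to scale-free percolation in [LLPS], for $\tau>3$ and without a degree penalty. We know of no earlier polylogarithmic lower bound for the present model.

Our starting point is the paper of Chatterjee, Dey and Kim [CDK] on a complete-graph model in which heavy vertices reduce passage times. They observe that a vertex advantage can be spent on two edges while an edge advantage can be spent on only one. They turn this into two constructions, a hub chain and a binary tree of bridges. Here we place hub chains *inside* the binary tree, in a model where hubs are penalized.

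Several other ingredients are borrowed:

- A hierarchy that passes through a maximal-weight vertex and its mid-weight neighbors is used for rumor spreading in [KLLRSS].
- Weight-increasing paths and exposure in rounds are used in [KLLS1].
- Our condition on all subsets of a pattern is a spatial analogue of the threshold condition for small subgraphs [Bo].

### 1.6. Our contributions

We determine exactly when the conjecture of [KLLS1] holds. The main tool is a two-way correspondence: every admissible pattern produces a cheap path, and every cheap path produces an admissible pattern after a small repair. This reduces the exponent to a deterministic optimization problem.

### 1.7. Notation and roadmap

We write $|\cdot|$ for the sup norm and $\Lambda:=d\log|x|$. The constants $c,C$ are positive and independent of $x$. "Whp" means with probability tending to one as $|x|\to\infty$, conditionally on $0,x\in\mathcal C_\infty$. By Lemma 3.2, the conditioning does not affect events of vanishing probability.

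Section 2 states the results and Section 3 collects auxiliary lemmas. Sections 4 and 5 prove the two directions of the correspondence. Section 6 analyzes the optimization problem, and Section 7 completes the proofs.

## 2. Main Results

We assume (A1)–(A4) throughout.

### 2.1. The edge regime

**Theorem 2.1 (The conjecture holds).** *If $\alpha\le\mu/\mu_{\rm expl}$, then for every $\varepsilon>0$, whp*
$$(\log|x|)^{\Delta_0-\varepsilon}\le T(0,x)\le(\log|x|)^{\Delta_0+\varepsilon}.$$

### 2.2. The hub regime

**Theorem 2.2 (The conjecture fails).** *If $\alpha>\mu/\mu_{\rm expl}$, then $1<D(\rho)\le D(\kappa)<\Delta_0$, and for every $\varepsilon>0$, whp*
$$(\log|x|)^{D(\rho)-\varepsilon}\le T(0,x)\le(\log|x|)^{D(\kappa)+\varepsilon}.$$

In particular, when $\alpha\ge2$ the conjecture fails in the entire polylogarithmic phase.

### 2.3. The variational formula

**Definition 2.3.** A *pattern* $P$ has sites $0,\dots,n$ and steps $1,\dots,n$, where step $i$ joins sites $i-1$ and $i$. It specifies:

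- *heights* $h_i\ge0$, with $h_0=h_n=0$;
- *lengths* $\ell_i>0$, whose maximum $L$ is the *span*;
- a set $G$ of steps called *gaps*, with $h_{i-1},h_i\le\ell_i$ for $i\in G$.

The other steps are *edges*. A gap has *price* $\gamma_i:=0$, and an edge has price
$$\gamma_i:=\nu(h_{i-1}+h_i)+\alpha(\ell_i-h_{i-1}-h_i)_+ .$$
For $i<j$ let $\ell(i,j):=\max_{i<k\le j}\ell_k$. For a set of sites $S=\{i_0<\dots<i_k\}$ put
$$\operatorname{Ent}(S):=\sum_{j=1}^k\ell(i_{j-1},i_j),\qquad \Phi(S):=\operatorname{Ent}(S)-\sigma\sum_{i\in S}h_i-\sum_{i:\,\{i-1,i\}\subseteq S}\gamma_i .$$
The pattern is *admissible* if $n\ge2$, every gap is shorter than $L$, and
$$\Phi(S)>L\qquad\text{for all } S\supsetneq\{0,n\}.$$
Finally, define
$$\dim P:=\inf\Big\{s\ge1:\sum_{i\in G}(\ell_i/L)^s\le1\Big\},\qquad \Delta_*:=\inf\{\dim P: P\text{ admissible}\}.$$

At scale $\lambda$, a site stands for a vertex of weight $e^{\lambda h_i}$, and a step for a displacement of size $e^{\lambda\ell_i/d}$. Then $e^{\lambda(\Phi(S)-L)}$ is roughly the expected number of copies of the part $S$ between two given endpoints. Gaps are filled recursively.

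Lowering $\sigma$ increases $\Phi$, so $\Delta_*$ is nondecreasing in $\sigma$ when $\alpha$ and $\nu$ are fixed. Let $\Delta_*^-$ be its left limit in $\sigma$.

**Theorem 2.4 (The true exponent).** *For every $\varepsilon>0$, whp*
$$(\log|x|)^{\Delta_*^--\varepsilon}\le T(0,x)\le(\log|x|)^{\Delta_*+\varepsilon}.$$
*Consequently, for fixed $\alpha,\mu,\beta$ and all but countably many $\tau$,*
$$\frac{\log T(0,x)}{\log\log|x|}\longrightarrow\Delta_*$$
*in probability, given $0,x\in\mathcal C_\infty$.*

### 2.4. The explosion threshold

**Theorem 2.5.** *Fix $\tau,\alpha,\beta$. Then $\Delta_*\to1$ as $\mu\downarrow\mu_{\rm expl}$.*

By contrast, $\Delta_0\to D(\min\{\alpha,(\tau+1)/2\})>1$ in this limit.

## 3. Auxiliary Lemmas

We use Janson's inequality in the following form [JLR, Theorem 2.18]. Suppose $X=\sum_AI_A$, where $I_A$ indicates that all variables in a set $A$ of independent Bernoulli variables equal one. Then
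$$\mathbb P(X=0)\le\exp\Big(-(\mathbb EX)^2\Big/\sum_{A\cap B\ne\varnothing}\mathbb E[I_AI_B]\Big).\tag{3.1}$$
Note also that (A1) gives $\mathbb P(w<W\le2w)=w^{-\sigma+o(1)}$.

Partition space into cubes $z+[0,1)^d$, $z\in\mathbb Z^d$, and call a cube *reserved* if $z_1$ is even. Let $\mathcal U$ be either $\mathbb R^d$ or the union of the reserved cubes. For $z\in\mathbb R^d$, let $A_k(z)$ be the set of vertices in $\mathcal U$ that lie within distance $4^{k/d}$ of $z$ and have weight in $(2^k,2^{k+1}]$.

**Lemma 3.1 (Ladders).** *For large $k_0$ and any $z$, with probability at least $1-\exp(-2^{ck_0})$ the following hold for all $k\ge k_0$:*

1. *$A_k(z)$ contains a vertex within distance $\frac12 4^{k/d}$ of $z$;*
2. *$T(u,v)\le C4^{\mu k}$ for all $u,v\in\bigcup_{j=k_0}^kA_j(z)$.*

*This remains true if a given vertex at $z$, with weight in $(2^{k_0},2^{k_0+1}]$, is added to $A_{k_0}(z)$. Only edges with an endpoint in $\mathcal U$ are used.*

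*Proof.* The number of vertices of $A_k$ within half the radius is binomial or Poisson with mean $2^{(2-\sigma)k+o(k)}$. It is therefore at least $m_k:=2^{(2-\sigma)k/2}$, except with probability $e^{-m_k}$.

Given the vertices, pairs in $A_k\cup A_{k+1}$ are independently joined by an edge of noise at most $t_0$, each with probability at least some constant $p_0>0$. Such an edge costs at most $C4^{\mu k}$. When $|A_k|\ge m_k$, a given pair has no common neighbor in $A_k\cap\mathcal U$ through such edges with probability at most $(1-p_0^2)^{m_k-2}$. The expected number of pairs is at most $C16^k$.

Sum these failure probabilities over $k\ge k_0$. Outside the failure events, summing the costs along consecutive layers gives (2). ∎

**Lemma 3.2 (Endpoints).** *Take $\mathcal U=\mathbb R^d$. Then $\liminf_{|x|\to\infty}\mathbb P(0,x\in\mathcal C_\infty)>0$. Moreover, if $k\to\infty$ with $4^{k/d}<|x|$, then whp $T(z,u)\le8^{\mu k}$ for $z\in\{0,x\}$ and all $u\in A_k(z)$.*

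*Proof.* Fix a large $k_0$ and condition on $W_0,W_x\in(2^{k_0},2^{k_0+1}]$. By Lemma 3.1, both vertices are attached to infinite ladders with probability at least $1/2$. This proves the first claim.

For the second claim it suffices to take $z=0$. In the Poisson case, first omit the point $x$. By Borel–Cantelli, the conclusion of Lemma 3.1 holds from some random $k_0$ onward. The resulting infinite ladder lies in $\mathcal C_\infty$, by uniqueness. Hence, on $\{0\in\mathcal C_\infty\}$, there is a finite random $Y$ such that $T(0,u)\le Y+C4^{\mu k}$ for all $k\ge k_0$ and $u\in A_k(0)$.

Restoring $x$ can only lower passage times. The probability that the cluster of $0$ is finite without $x$ and adjacent to $x$ tends to zero, by dominated convergence. ∎

**Lemma 3.3 (Hop count).** *For $t\ge1$, the probability that some self-avoiding path from $0$ to $x$ has cost at most $t$ and more than $Ct$ edges is at most $e^{-t}$.*

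*Proof.* By (A3), $\mathbb Ee^{-y\xi}\le Cy^{-\beta}$ for all $y>0$. So a given path with $m$ edges and weights $w_0,\dots,w_m$ has cost at most $t$ with probability at most
$$e^{yt}(Cy^{-\beta})^m\prod_{i=1}^m(w_{i-1}w_i)^{-\nu}.$$
Since $\alpha>1$, the sum or integral of $p(z,w,w')$ over $z$ is at most $Cww'$. Also $\mathbb EW^{2(1-\nu)}$ and $\mathbb EW^{1-\nu}$ are finite, because $2(1-\nu)<\sigma$.

Hence the expected number of self-avoiding $m$-edge paths from $0$ that avoid $x$ and cost at most $t$ is at most $e^{yt}(C'y^{-\beta})^m$. In the Poisson case this uses Mecke's formula. Choose $y\ge1$ with $C'y^{-\beta}\le1/e$, and take $m=\lceil2yt\rceil$. ∎

## 4. From Patterns to Paths

**Proposition 4.1 (Master upper bound).** *Let $P$ be admissible. Suppose that $\nu\le1$, or that all ends of gaps of $P$ have height zero. Then for every $\varepsilon>0$, whp $T(0,x)\le\Lambda^{\dim P+\varepsilon}$.*

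### 4.1. Tasks and colors

Rescale $P$ to have span $1$. Fix $\zeta>0$ such that $\Phi(S)\ge1+\zeta$ for all $S\supsetneq\{0,n\}$. Fix $s>\dim P$, and take $\eta\in(0,1)$ so small that
$$r_i:=\ell_i+\eta<1\quad(i\in G),\qquad\sum_{i\in G}r_i^s\le1 .$$
Put $\lambda_0:=\eta\log\Lambda$. Let $w=2^{k_0}\in[\Lambda^b,2\Lambda^b)$, where $b\in(0,\eta^2/2)$ is small in terms of $P$ and $\eta$.

Call a vertex *ordinary* if its weight lies in $(w,2w]$. A *task of size $\lambda$* is a pair of ordinary vertices $u,v$ with $|u-v|\le2e^{\lambda/d}$.

We will start from a task of size $\Lambda$ and replace every task of size $\lambda\ge\lambda_0$ by tasks of sizes $r_i\lambda$, $i\in G$. This ends within a deterministic number $J=O(\log\Lambda)$ of generations.

Put $M:=1+3nJ$, and give each non-reserved cube one of $M$ colors according to $z_1\bmod 2M$. A ball of radius $R\ge\Lambda^c$ contains at least $cR^d/M$ cubes of each color. To *reveal* a color is to reveal its weighted vertices, together with all edges and noises between revealed vertices. In the Poisson case, the added points $0$ and $x$ are not used in this construction.

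### 4.2. One step of the recursion

**Lemma 4.2.** *Let $(u,v)$ be a task of size $\lambda\ge\lambda_0$ determined by the revealed colors. Reveal $3n$ further colors. With conditional probability at least $1-\exp(-\Lambda^c)$, they contain tasks $(u_i,v_i)$ of sizes $r_i\lambda$, $i\in G$, such that the revealed edges guarantee*
$$T(u,v)\le Cw^{2\mu}+\sum_{i\in G}T(u_i,v_i).$$

*Proof.* **Step 1: placements.** Assign a new color to each interior site, and fix a step $i^*$ of length $1$. A *placement* is a sequence of cubes $(z_0,\dots,z_n)$ such that:

- $z_0$ and $z_n$ contain $u$ and $v$ respectively;
- each interior $z_i$ has the color of site $i$;
- $|z_i-z_{i-1}|\le e^{\lambda\ell_i/d}$ for $i\ne i^*$.

The triangle inequality then gives $|z_i-z_{i-1}|\le Ce^{\lambda\ell_i/d}$ for all $i$. Building placements from both ends shows that their number satisfies
$$N\ge(c/M)^{n-1}e^{\lambda(\sum_i\ell_i-1)}.$$
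For $S\supseteq\{0,n\}$, at most $Ce^{\lambda(\sum_i\ell_i-\operatorname{Ent}(S))}$ placements agree with a given one on $S$. Indeed, between consecutive sites of $S$, the displacement of a longest step is determined by the other displacements.

**Step 2: realizing the edges.** A cube with the color of site $i$ is *occupied* if it contains a vertex of weight in $(we^{\lambda h_i},2we^{\lambda h_i}]$. In that case choose one such vertex, by a fixed rule, as its representative. Cubes are occupied independently, with probability
$$\pi_i=(we^{\lambda h_i})^{-\sigma+o(1)}.$$
The end cubes are represented by $u$ and $v$.

Let $i$ be an edge of $P$. By (A2)–(A3), the representatives of cubes $z_{i-1},z_i$ in a placement are joined at cost at most $1$ with conditional probability at least
$$q_i:=cw^{-2\nu}e^{-\lambda\gamma_i}.$$
By thinning, we may attach Bernoulli$(q_i)$ variables to these pairs of cubes, independent of each other and of the occupations, such that a success between occupied cubes guarantees this cheap edge.

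Let $X$ count the placements whose cubes are all occupied and whose edge variables are all successes. Two placements that agree exactly on $S$ share variables of total probability
$$p_S=\prod_{i\in S\setminus\{0,n\}}\pi_i\prod_{\substack{i\notin G\\ \{i-1,i\}\subseteq S}}q_i .$$
They share no variable if $S=\{0,n\}$. Therefore
$$\frac{\sum_{A\cap B\neq\varnothing}\mathbb E[I_AI_B]}{(\mathbb EX)^2}\le\sum_{S\supsetneq\{0,n\}}\frac{Ce^{\lambda(\sum_i\ell_i-\operatorname{Ent}(S))}}{Np_S}\le CM^nw^{C_P}e^{-\lambda\zeta+o(\lambda)},$$
where $C_P$ depends only on $P$ and the model. For small $b$ the right side is at most $e^{-\lambda\zeta/2}$. By (3.1), $\mathbb P(X=0)\le\exp(-\Lambda^{\eta\zeta/2})$. If $X>0$, fix a successful placement.

**Step 3: returning to ordinary vertices.** Assign another new color to each end of each gap. Let $y$ be the representative of such an end, and let $h$ be its height.

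There are at least $cw^2e^{\lambda h}/M$ cubes of the assigned color within distance $(w^2e^{\lambda h})^{1/d}$ of $y$. Independently, each contains an ordinary vertex joined to $y$ at cost at most $t_0w^{2\mu}$, with probability at least $w^{-\sigma+o(1)}e^{-\nu\lambda h}$. The expected number of successes is at least $w^{2-\sigma+o(1)}e^{(1-\nu)\lambda h}$. Since $\nu\le1$ or $h=0$, there is a success except with probability $\exp(-\Lambda^c)$.

Let $u_i,v_i$ be the vertices found for gap $i$. Since $h\le\ell_i$ and $2b<\eta^2$,
$$|u_i-v_i|\le Cw^{2/d}e^{\lambda\ell_i/d}\le e^{\lambda r_i/d}.$$
The edges used in Steps 2 and 3 have total cost at most $Cw^{2\mu}$. ∎

### 4.3. Proof of Proposition 4.1

Reveal one color. Since $w^{2-\sigma+o(1)}/M\to\infty$, whp it contains ordinary vertices $u_0$ and $v_0$ within distance $w^{2/d}$ of $0$ and $x$ respectively. They form a task of size $\Lambda$. By Lemma 3.2, whp
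$$T(0,u_0)+T(v_0,x)\le2w^{3\mu}.$$

Now apply Lemma 4.2 generation by generation. All tasks of one generation use the same $3n$ new colors, since we only need a union bound over them.

In each generation the $s$-th powers of the sizes sum to at most $\Lambda^s$. So each generation has at most $\Lambda^s$ tasks of size at least $\lambda_0$, and there are at most $CJ\Lambda^s$ tasks in total. Whp every application of the lemma succeeds.

A terminal task $(u,v)$ has $|u-v|\le2\Lambda^{\eta/d}$. The reserved cubes are still unrevealed, so we may apply Lemma 3.1 in them, at $u$ and at $v$. Let $k$ be least with $4^{k/d}\ge4\Lambda^{\eta/d}$; then $k\ge k_0$. Part (1) shows that $A_k(u)\cap A_k(v)\ne\varnothing$, and part (2) gives $T(u,v)\le C\Lambda^{\eta\mu}$. The failure probability is at most $\exp(-\Lambda^c)$ per task.

Adding all the costs, whp $T(0,x)\le\Lambda^{s+2\eta\mu}$. Finally let $s\downarrow\dim P$ and $\eta\downarrow0$. ∎

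## 5. From Paths to Patterns

We write $\Phi_a$ and $\Delta_*(a)$ for $\Phi$ and $\Delta_*$ with $\sigma$ replaced by $a$.

**Proposition 5.1 (Master lower bound).** *Let $1<\sigma_0<\sigma$ and $1\le s<\Delta_*(\sigma_0)$. Then $\mathbb P(T(0,x)<\Lambda^s)\to0$.*

Throughout this section, $\varepsilon:=(\sigma-\sigma_0)/3$ and $t:=\Lambda^s$. Let $N:=\lceil Ct\rceil$, with $C$ from Lemma 3.3.

### 5.1. Cheap paths are almost admissible

To a self-avoiding path $0=v_0,\dots,v_n=x$ we attach the pattern without gaps given by
$$h_i:=\lfloor\log W_{v_i}\rfloor\quad(0<i<n),\qquad \ell_i:=\max\{1,\lceil d\log|v_i-v_{i-1}|\rceil\}.$$
If $n\le N$, then $|x|\le Ne^{L/d}$. So the span satisfies $L\ge\Lambda/2$ for large $|x|$.

**Lemma 5.2.** *There is a constant $C_*$ such that, with probability tending to one, every such path with $n\le N$ and cost at most $t$ satisfies*
$$\Phi_{\sigma-2\varepsilon}(S)\ge L-|S|\,C_*\log L\qquad\text{for all }S\supseteq\{0,n\}.$$

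*Proof.* Condition on $W_0$ and $W_x$. We may assume that both are at most $\Lambda$.

Given a path and $S=\{i_0<\dots<i_k\}$, put $u_j:=v_{i_j}$ and record the following *label*:

- the integers $m_j:=\ell(i_{j-1},i_j)$, whose maximum is $L$;
- the heights $g_j:=h_{i_j}$;
- the set $E:=\{j:i_j=i_{j-1}+1\}$.

The label determines $\Phi_{\sigma-2\varepsilon}(S)$; call this value $\Phi$. We bound the expected number of tuples of distinct vertices $0=u_0,\dots,u_k=x$ that are compatible with a fixed label.

*Positions.* We have $|u_j-u_{j-1}|\le Ne^{m_j/d}$. Since $u_k=x$ is fixed, we may omit one displacement with $m_j=L$. The positions therefore contribute at most $(CN^d)^ke^{\sum_jm_j-L}$.

*Weights.* By (A1), each interior vertex contributes at most $Ce^{-(\sigma-\varepsilon)g_j}$.

*Edges.* For $j\in E$, the pair $u_{j-1}u_j$ is an edge of cost at most $t$. Moreover $|u_j-u_{j-1}|^d\ge e^{m_j-1}$ unless $m_j=1$. By (A2)–(A3), this has conditional probability at most $C\Lambda^{2\alpha}t^\beta e^{-\gamma}$, where $\gamma$ is the price of that step.

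The quantities $N$, $t$ and $\Lambda$ are bounded by powers of $L$. So the expected number of tuples is at most
$$L^{C_1k}\exp\Big(\Phi-L-\varepsilon\sum_jg_j\Big).$$
If the label violates the claimed inequality, this is at most $L^{(C_1-C_*)k}e^{-\varepsilon\sum_jg_j}$.

Summing over the $g_j$, the $m_j$ and $E$ costs a factor at most $(CL)^k$. For large $C_*$, the total over all violating labels is at most $\sum_{L\ge\Lambda/2}\sum_{k\ge1}L^{-2k}$, which tends to zero. ∎

### 5.2. Repairing a pattern

The error in Lemma 5.2 is a fixed amount per site. We remove it in three ways: short gaps pay for low sites that are crossed, the change in $\sigma$ pays for high sites, and a uniform lengthening pays for the remaining sites.

**Lemma 5.3.** *There is a constant $C$ with the following property. Suppose that a pattern without gaps, with $n$ steps and span $L>CK>0$, satisfies*
$$\Phi_{\sigma_0+\varepsilon}(S)\ge L-K|S|\qquad\text{for all }S\supseteq\{0,n\}.$$
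*Then there is a pattern, admissible for $\sigma_0$, with span at least $L$ and at most $n+1$ gaps, each of length $CK$.*

*Proof.* Let $(\theta,\omega):=(0,\alpha)$ if $\delta=\alpha$, and $(\theta,\omega):=(\frac12,\nu)$ otherwise. Put $U:=8K/(2-\delta)$. In both cases
$$(1-\sigma\theta-\omega/2)U=(1-\delta/2)U=4K.\tag{5.1}$$
Choose $B$, and then $R=CK$, both constant multiples of $K$, so that
$$\varepsilon B-(2\sigma+\omega)U\ge4K,\qquad R-\sigma B-(2\sigma+\omega)U\ge4K.\tag{5.2}$$
Call a site *low* if its height is at most $B$, and *high* otherwise.

**The new pattern.** Add $U$ to every length and $\theta U$ to every height. This raises each price by at most $\omega U$.

Next replace each low site by two copies joined by a gap of length $R$. The first copy keeps the incoming edge and the second keeps the outgoing edge. Finally reset the heights of the two new end sites to zero.

The new span is $L'=L+U>R$. The ends of each gap have height at most $B+U\le R$.

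**Admissibility.** Use primes for the new pattern. Let $S'$ strictly contain its two end sites, and let $S$ be the set of original sites represented in $S'$. Among the sites of $S$, let

- $k_1$ count the interior low sites represented once;
- $k_2$ count the sites represented twice;
- $k_3$ count the high sites.

Then $k:=k_1+k_2+k_3\ge1$ and $|S|\le k+2\le3k$.

Each term of $\operatorname{Ent}(S)$ grows by at least $U$, and each site represented twice adds $R$. Since $|S|-1\ge k_1+1$,
$$\operatorname{Ent}'(S')-L'\ge\operatorname{Ent}(S)-L+Uk_1+Rk_2 .$$
For the heights we have
$$\sigma_0\sum_{S'}h'_i\le(\sigma_0+\varepsilon)\sum_Sh_i+\sigma\theta Uk_1+\sigma(B+2U)k_2+(\sigma U-\varepsilon B)k_3 .$$

Every edge inside $S'$ comes from an edge inside $S$. A low site represented once meets at most one such edge, and meets none if it is an end site. So there are at most $k_1/2+k_2+k_3$ such edges. Their total price exceeds the total price inside $S$ by at most $\omega U(k_1/2+k_2+k_3)$.

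Combining these three estimates with (5.1) and (5.2) gives
$$\Phi'_{\sigma_0}(S')-L'\ge-K|S|+4Kk\ge K>0.\qquad∎$$

### 5.3. Proof of Proposition 5.1

Fix $s'\in(s,\Delta_*(\sigma_0))$. Work on the events of Lemmas 3.3 and 5.2, and suppose that a path from $0$ to $x$ has cost at most $t$. We may take it to be self-avoiding, so it has $n\le N$ edges.

Since $\sigma-2\varepsilon=\sigma_0+\varepsilon$, Lemma 5.3 applies with $K=C_*\log L$. The repaired pattern has dimension greater than $s'$. Hence
$$(n+1)\Big(\frac{C\log L}{L}\Big)^{s'}>1 .$$
As $L\ge\Lambda/2$, this gives $n+1\ge c(\Lambda/\log\Lambda)^{s'}$. For large $|x|$ this contradicts $n\le C\Lambda^s$. ∎

## 6. The Dimension of Admissible Patterns

### 6.1. A lower bound for all patterns

**Proposition 6.1.** *Let $\rho\in(1,2)$ satisfy $\rho\le\alpha$ and $\rho(2-\sigma)\le2\nu$. Then every admissible pattern has $\dim P\ge D(\rho)$.*

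*Proof.* Put $a_i:=\sigma h_i$, $\phi:=\rho/2$ and $q:=D(\rho)$. Let $\|\cdot\|$ denote the $\ell^q$ norm. Since $2^{1/q}=1/\phi$, Hölder's inequality gives
$$y_1+y_2\le\rho\,\|(y_1,y_2)\|\qquad(y_1,y_2\ge0).\tag{6.1}$$
For an edge $i$, put $y=h_{i-1}+h_i$. Then $\gamma_i\ge\nu y+\rho(\ell_i-y)$, and $\rho-\nu\le\rho\sigma/2$ by hypothesis. As also $\gamma_i\ge0$,
$$\gamma_i\ge\rho\Big(\ell_i-\frac{a_{i-1}+a_i}{2}\Big)_+ .\tag{6.2}$$

For an interval of sites $I=[i,j]$, let $V(I)$ be the $\ell^q$ norm of the lengths of its gaps. Define
$$Z(I):=a_i+a_j+\min\{\Phi(S):\{i,j\}\subseteq S\subseteq I\},\qquad f(y):=\min\{y,y/\rho\}.$$
We claim that
$$\frac{a_i}{2}+f\big(Z(I)-a_i\big)\le\frac1\rho\big\|(V(I),\phi a_j)\big\|,\tag{6.3}$$
and that the same holds with $i$ and $j$ exchanged.

We use induction on $j-i$. If $i=j$, then $Z=a_i$ and both sides equal $a_i/2$. Otherwise let $k$ be a longest step of $I$. By symmetry it suffices to prove (6.3) as written.

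**Step 1: $k$ is a gap.** Taking $S=\{i,j\}$ gives $Z\le\ell_k\le V$. The left side of (6.3) is then at most $a_i/2+(V-a_i)/\rho\le V/\rho$.

**Step 2: $k$ is an edge.** Put $I_1=[i,k-1]$ and $I_2=[k,j]$, and set
$$x_1:=Z(I_1)-a_{k-1},\qquad x_2:=Z(I_2)-a_k .$$
On each side of step $k$, we may use either the outer endpoint alone or a minimizing set. The four choices give
$$Z\le\ell_k+\min\{0,\ x_1,\ x_2,\ x_1+x_2-\gamma_k\}.$$
Let $m:=(a_{k-1}+a_k)/2$ and $y:=(\ell_k-m)_+$. By (6.2),
$$Z-m\le y+\min\{x_1,0\}+\min\{x_2,0\},\qquad Z-m\le x_1+x_2-(\rho-1)y .$$
Average these inequalities with weights $1-1/\rho$ and $1/\rho$. The terms in $y$ cancel, leaving $Z\le m+f(x_1)+f(x_2)$.

Write $V_1=V(I_1)$ and $V_2=V(I_2)$. The induction hypothesis, applied at the inner ends of $I_1$ and $I_2$, now yields
$$Z\le\frac{Y_1+Y_2}{\rho},\qquad Y_1:=\|(V_1,\phi a_i)\|,\quad Y_2:=\|(V_2,\phi a_j)\|.\tag{6.4}$$

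**Step 3: closing the induction.** Put $a:=a_i$ and $Y:=\|(V,\phi a_j)\|=\|(V_1,Y_2)\|$.

Suppose first that $\phi a\ge Y$, so that $\phi a\ge Y_2$. The function $y\mapsto\|(V_1,y)\|-y$ is nonincreasing, hence $Y_1-\phi a\le Y-Y_2$. By (6.4), $Z\le a/2+Y/\rho$. Now $f(y)\le y$ gives (6.3).

Suppose next that $\phi a<Y$. By (6.1) and (6.4),
$$Z\le\|(Y_1,Y_2)\|=\|(Y,\phi a)\|\le Y+(1-\phi)a .$$
The last inequality follows from convexity in $a$, since it is an equality at $a=0$ and at $a=Y/\phi$. Now $f(y)\le y/\rho$ gives (6.3).

**Step 4: conclusion.** For an admissible pattern, $a_0=a_n=0$ and $Z([0,n])=L$. So (6.3) gives $L\le V$, that is, $\sum_{i\in G}(\ell_i/L)^q\ge1$. Hence $\dim P\ge q$. ∎

### 6.2. The bridge and the reusable hub

**Lemma 6.2.**

1. *If $\alpha<2$, there are admissible patterns with all heights zero and dimension arbitrarily close to $D(\alpha)$.*
2. *If $1<\kappa<2$, there are admissible patterns with dimension arbitrarily close to $D(\kappa)$.*

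*Proof.* (1) Take a gap of length $r<1$, an edge of length $1$, and another gap of length $r$. The values of $\Phi(S)-1$ are $r$ and $2r-\alpha$. Let $r\downarrow\alpha/2$.

(2) Take heights $(0,h',h,h',0)$ and lengths $(r,1,1,r)$, with the two outer steps as gaps. Let $h<1/\sigma$. Put $h'=0$ if $\delta=\alpha$, and $h'=1-h$ otherwise. Both edges have price
$$\gamma=\nu(h+h')+\alpha(1-h-h').$$
In $\Phi(S)-1$, the middle site contributes $1-\sigma h>0$ if it is present. Each of the sites $1$ and $3$ contributes at least $r-\sigma h'-\gamma$ if it is present. So the pattern is admissible whenever $\sigma h'+\gamma<r<1$, a condition which also ensures $h'\le r$.

As $h\uparrow1/\sigma$, the quantity $\sigma h'+\gamma$ tends to $(\nu+\alpha(\sigma-1))/\sigma$ in the first case and to $\sigma-1+\nu$ in the second. In both cases this limit is $\kappa/2$. Let $r\downarrow\kappa/2$. ∎

### 6.3. Long hub chains at the explosion threshold

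**Lemma 6.3.** *If $\nu=1-\sigma/2$, there are admissible patterns with dimension arbitrarily close to $1$.*

*Proof.* A *mountain of size $k$* is a chain of edges with heights $0,1,\dots,k,\dots,1,0$, in which each length is the sum of the two adjacent heights.

Arrange mountains of sizes $1,2,\dots,m,m,\dots,2,1$ between the two end sites. Regard the end sites as mountains of size $0$. Join consecutive mountains by gaps of length $R:=12/(2-\sigma)$. For large $m$ the span is $L=2m-1$, and
$$\dim P=\frac{\log(2m+1)}{\log((2m-1)/R)}\longrightarrow1 .$$

It remains to check admissibility. For sites $i<j$ put
$$\psi(i,j):=\ell(i,j)-\frac\sigma2(h_i+h_j)-\gamma_j\mathbf 1_{\{j=i+1\}}.$$
For $S\supseteq\{0,n\}$, the value $\Phi(S)$ is the sum of $\psi$ over consecutive elements of $S$. We record two bounds.

- If $i$ and $j$ lie on the same mountain, then $\psi\ge0$. For adjacent sites $\psi=0$, because $\nu+\sigma/2=1$. For other pairs, $\ell(i,j)\ge h_i+h_j$.
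- If they lie on different mountains, then $\ell(i,j)\ge\max\{R,h_i+h_j-1\}$. Hence $\psi\ge(1-\sigma/2)R-1\ge1$.

We claim that the sum of $\psi$ along any increasing sequence from $0$ to the left mountain of size $k$ is at least $k$. Argue by induction, with a last jump $(i,j)$ that starts on the mountain of size $k'$.

If $k-k'\le1$, the two bounds above suffice. Otherwise the jump passes over the mountain of size $k-1$. Then $\ell(i,j)\ge\max\{R,2k-3\}\ge(1+\sigma/2)k$, by the choice of $R$. The sum is therefore at least
$$k'+\ell(i,j)-\frac\sigma2(k'+k)\ge k .$$
This proves the claim, and its mirror image holds on the right half.

Now let $S\supsetneq\{0,n\}$. Let $(i,j)$ be its jump from the left half to the right half, between mountains of sizes $k$ and $k'$. Then $k+k'\ge1$ and $\Phi(S)\ge k+k'+\psi(i,j)$.

If $k=k'=m$, this exceeds $L$. Otherwise the jump passes over a mountain of size $m$, so $\ell(i,j)=L$, and
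$$\Phi(S)\ge L+(1-\sigma/2)(k+k')>L.\qquad∎$$

## 7. Proofs of the Main Theorems

We use the identities
$$(\sigma+\nu)(2-\sigma)-2\nu=\sigma(2-\sigma-\nu),\qquad \sigma(\delta-\kappa)=\delta(2-\sigma)-2\nu .\tag{7.1}$$
Applying Proposition 6.1 at values $\sigma_0<\sigma$ and letting $\sigma_0\uparrow\sigma$ gives
$$\Delta_*^-\ge D(\rho)>1 .\tag{7.2}$$
Proposition 5.1 then shows that, for every $\varepsilon>0$, whp
$$T(0,x)\ge(\log|x|)^{\Delta_*^--\varepsilon}.\tag{7.3}$$

*Proof of Theorem 2.1.* Here $\alpha(2-\sigma)\le2\nu$. If we had $\delta=\sigma+\nu<\alpha$, then (A4) and the first identity in (7.1) would give $\alpha(2-\sigma)>2\nu$. Hence $\delta=\alpha=\rho$.

By (7.2) and Lemma 6.2(1), $\Delta_*^-=\Delta_*=\Delta_0$. The lower bound is (7.3). The upper bound, already known from [KLLS1], also follows from Proposition 4.1 and Lemma 6.2(1). ∎

*Proof of Theorem 2.2.* We have $\delta(2-\sigma)>2\nu$. This holds by hypothesis if $\delta=\alpha$, and by (7.1) and (A4) otherwise. It follows that $\nu<1$ and $\kappa<\delta$. Also $\kappa>1$, because $\delta>1$ and $\sigma+2\nu>2$.

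Lemma 6.2(2) and (7.2) now give
$$D(\rho)\le\Delta_*^-\le\Delta_*\le D(\kappa)<D(\delta)=\Delta_0 .$$
The bounds on $T(0,x)$ follow from (7.3) and Proposition 4.1. ∎

*Proof of Theorem 2.4.* The lower bound is (7.3). If $\nu\le1$, the upper bound is Proposition 4.1, optimized over $P$. If $\nu>1$, then (A4) forces $\alpha<2<\mu/\mu_{\rm expl}$. In that case $\Delta_*=\Delta_0$ and Theorem 2.1 applies.

Finally, a monotone function has at most countably many discontinuities. So $\Delta_*^-=\Delta_*$ for all but countably many $\tau$. ∎

*Proof of Theorem 2.5.* Admissibility of a fixed pattern consists of finitely many strict inequalities, each continuous in $\nu$. Each pattern of Lemma 6.3 therefore remains admissible for $\nu$ slightly above $1-\sigma/2$. Hence $\limsup_{\mu\downarrow\mu_{\rm expl}}\Delta_*\le1$, while $\Delta_*\ge1$ by definition. ∎

## 8. Discussion and Open Problems

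### 8.1. Evaluating the exponent

Theorems 2.1 and 2.2 decide the conjecture for every choice of parameters satisfying (A1)–(A4). In the hub regime, however, we have no closed form for $\Delta_*$. Theorem 2.5 shows that the single hub of Lemma 6.2 is not always optimal, since $D(\kappa)$ stays bounded away from $1$ near explosion when $\alpha$ is fixed. Is the infimum defining $\Delta_*$ approached by patterns with a bounded number of sites, for each fixed $\mu>\mu_{\rm expl}$?

### 8.2. The exceptional set

We have not proved that $\Delta_*$ is left-continuous in $\tau$. Doing so would remove the countable exceptional set from Theorem 2.4. In the edge regime that set is empty.

### 8.3. Sharper asymptotics

Our estimates lose a factor $(\log|x|)^{o(1)}$. For exact Pareto weights, it is natural to ask whether $T(0,x)/(\log|x|)^{\Delta_*}$ is tight and bounded away from zero in probability.
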